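# Exact β Functions of the Heterotic CP(N−1) Sigma Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine both β functions of the heterotic $\mathcal N=(0,2)$ CP$(N-1)$ sigma model to all orders of perturbation theory, for every $N\ge2$. There is a renormalization scheme in which the β function of the ratio $\rho=\gamma^2/g^2$ is exhausted by one loop, and that of $g^2$ by two loops. With two couplings this is not a matter of convention: every loop order from the third on contains two numbers that no change of scheme can remove. We prove that all of them vanish. The reason is a second conserved current of spin two, independent of the energy-momentum tensor. The fixed point $\rho=1/2$ is therefore exact, the renormalization group equations can be integrated in closed form, and the invariant of the large-$N$ solution extends to finite $N$.

## 1 Introduction

Heterotic CP$(N-1)$ models describe the orientational modes of non-Abelian strings in four-dimensional $\mathcal N=1$ gauge theories [1, 2]. One adds a right-handed fermion $\zeta_R$ to the $\mathcal N=(2,2)$ model and couples it so that two supercharges survive. The component Lagrangian is [2, 3]

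$$
\begin{aligned}
\mathcal L={}&G_{i\bar j}\left[\partial^\mu\phi^i\partial_\mu\phi^{\dagger\bar j}+i\bar\psi^{\bar j}\gamma^\mu D_\mu\psi^i\right]+i\zeta_R^\dagger\partial_L\zeta_R
+\left[\gamma\,\zeta_RG_{i\bar j}(i\partial_L\phi^{\dagger\bar j})\psi_R^i+\text{H.c.}\right]\\
&+\gamma^2(\zeta_R^\dagger\zeta_R)(\psi_L^\dagger\psi_L)-\frac{g^2}{2}(\psi_R^\dagger\psi_R)(\psi_L^\dagger\psi_L)+\frac{g^2}{2}(1-2\rho)(\psi_R^\dagger\psi_L)(\psi_L^\dagger\psi_R).
\end{aligned}\tag{1}
$$

Here $\rho=\gamma^2/g^2$, and indices are contracted with $G_{i\bar j}=(2/g^2)\,\partial_i\partial_{\bar j}\ln(1+\phi^\dagger\phi)$.

Cui and Shifman [3] calculated the one-loop β functions and found a fixed point at $\rho=1/2$. They argued that it may survive to all orders, and that the one-loop $\beta_\rho$ is exact at $N=\infty$. The limit $g\to0$ was studied at two loops in [4]. Chen, Cui, Shifman and Vainshtein [5] derived NSVZ-type relations between the β functions and the anomalous dimensions of $\psi_R$ and $\zeta_R$ (see also [6]). These relations leave the anomalous dimensions undetermined, so the explicit results of [5] stop at two loops for $\beta_\rho$ and three loops for $\beta_g$.

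We show that, for every $N\geq 2$, the couplings can be defined so that to all orders

$$
\beta_\rho\equiv\frac{d\rho}{d\ln\mu}=\frac{Ng^2}{4\pi}\,\rho\,(2\rho-1),\tag{2}
$$

$$
\beta_g\equiv\frac{dg^2}{d\ln\mu}=-\frac{Ng^4}{4\pi}\left[1+\frac{g^2}{2\pi}\,\rho\,(1-\rho)\right].\tag{3}
$$

The required redefinition is an ordinary change of scheme. It is a power series in $g^2$, starting with the identity, whose coefficients are polynomials in $\rho$.

Closed formulas have been proposed for other two-dimensional theories with several couplings. The conjecture of [7] for current-current interactions conflicts with a four-loop calculation [8]. For integrable models built from four-dimensional Chern–Simons theory [9], the flow has been derived at one loop [10] and conjectured to all orders in the planar limit [11]. The picture of [9], together with the Gross–Neveu form of CP$(N-1)$ models [12], suggested the result above. The proof uses neither.

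It does borrow four ideas:

- counting possible anomalies of a conservation law [13];
- using extra spin-two currents to obtain differential equations in the couplings, as was done for the homogeneous sine-Gordon model [14];
- holomorphy of correlators in the chiral algebra of a $(0,2)$ model [15];
- normal forms of renormalization group (RG) equations [16].

All statements concern renormalized perturbation theory, whose standard properties are listed in Sec. 3. The only β-function coefficients taken from the literature are the one-loop terms [3] and the two-loop term of $\beta_g$ [5], the latter only at $\rho=0$ and $\rho=1/2$. Our result disagrees with certain other two-loop terms in [4, 5], as explained in Sec. 8.

Section 2 exhibits the symmetry at $\rho=1/2$, and Sec. 3 sets up the operator formalism. The new current is constructed in Sec. 4. It yields an exact RG invariant (Sec. 5) and a flow that commutes with the RG flow (Sec. 6). In Sec. 7 we deduce Eqs. (2) and (3) from these two facts, and in Sec. 8 we solve them. The appendices contain the operator count and an independent two-loop check.

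## 2 The model near ρ = 1/2

Let $n$ be a unit vector in $\mathbb C^N$, defined up to a phase. Let $\xi$ be an $N$-component Fermi multiplet with the same U(1) charge, that is, a section of $\mathcal O(1)^{\oplus N}$. Write

$$
\xi=n\,\eta+B,\qquad \eta=\bar n\xi ,
$$

so that $B$ is a tangent vector. We give $\xi$ the Lagrangian

$$
\mathcal L_\xi\propto\int d^2\theta\,\left[\bar\xi\xi+(x-1)\,\bar\eta\eta\right].\tag{4}
$$

In components, the fermions couple to the connection and the curvature of this bundle metric. In a unitary frame the connection is the Levi-Civita connection on $B$, plus an off-diagonal term equal to $\sqrt x$ times the vielbein of $\partial\bar\partial\ln(1+\phi^\dagger\phi)$. The curvature is

$$
F_{i\bar j}=x\,\delta_{ij}\ \text{ on }\eta,\qquad F_{i\bar j}=\delta_{ij}\mathbf 1+(1-x)E_{ij}\ \text{ on }B,\tag{5}
$$

where $E_{ij}$ are matrix units. Identify $\sqrt x\,\eta$ with $\zeta_R^\dagger$, up to a phase, and $B$ with the canonically normalized $\psi_R$. The Yukawa term and the three four-fermion terms of Eq. (1) are then reproduced with

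$$
x=2\rho .
$$

At $x=1$ the field $\xi$ can be rotated by a flavor group SU$(N)_F$, with all other fields fixed. This is the symmetric model of [1, 17], also considered in [6]. The rotation has no anomaly, since $\xi$ couples only to a U(1) connection. It forbids the term $\bar\eta\eta$, so the line $\rho=1/2$ is RG invariant to all orders. In a scheme that hides this symmetry the line sits at $\rho=1/2+O(g^2)$, and a $g$-dependent rescaling of $\rho$ puts it back.

We will use the variables

$$
\kappa=\frac{g^2}{8\pi},\qquad y=\frac{1-x}{x},\qquad \tau=2N\ln\mu .
$$

The line $x=0$ is invariant too, because $\zeta_R$ decouples there. With the one-loop coefficients of [3], the RG equations therefore have the form

$$
\frac{d\kappa}{d\tau}=-\kappa^2U,\quad U=1+\sum_{k\ge1}\kappa^ka_k(x),\qquad
\frac{dx}{d\tau}=\kappa\,x(x-1)\Big[1+\sum_{k\ge1}\kappa^kb_k(x)\Big],\tag{6}
$$

with polynomials $a_k,b_k$. We denote this vector field by $\beta$.

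The two-loop term of [5] is $a_1=x(2-x)$. We need only its scheme-independent values on the two invariant lines,

$$
a_1(0)=0,\qquad a_1(1)=1.\tag{7}
$$

At $y=0$ the fermions $\xi$ interact only through their U(1) current $j=\bar\xi\xi$. The flavor currents $K^a=\bar\xi\,t^a\xi$ therefore generate a decoupled chiral SU$(N)_1$ algebra [18]. Every neutral operator is a sum of products of two factors. One is a descendant of the identity in this algebra. The other belongs to the *reduced sector*, generated by $n$, $\bar n$, $j$ and their derivatives.

## 3 Operators and correlation functions

We expand around the symmetric line. Coefficients belong to the ring $\mathcal R$ of formal power series in $y$ whose coefficients are formal Laurent series in $\kappa$. An element of $\mathcal R$ is invertible if it does not vanish at $y=0$.

Set $\partial_R=\partial/\partial z$ and $\partial_L=\partial/\partial\bar z$, and normalize the superderivatives by $\{D,\bar D\}=\partial_L$. Canonical dimension and spin assign a weight $(h_L,h_R)$ to each operator. The weight of $D$ is $(\frac12,0)$, that of $\partial_R$ is $(0,1)$, and that of $\xi$ is $(0,\frac12)$.

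We work in a mass-independent scheme that preserves supersymmetry, the SU$(N)$ isometry and charge conjugation $C$. The absence of isometry anomalies was shown in [5]. The map $C$ exchanges $(n,\xi,D)$ with $(\bar n,\bar\xi,\bar D)$. The $R$ charge and the $\xi$ number give exact selection rules in perturbation theory. We rely on three standard facts.

**Composite operators.** Modulo the equations of motion, renormalized operators with given weight and quantum numbers have a basis labeled by classical monomials. If the whole action is written with a factor $1/g^2$, then $D$, $\bar D$ and $\partial_R$ act by matrices that are power series in $\kappa$ and $y$, classical at $\kappa=0$. They commute with the RG derivative $d/d\tau$.

**Noether currents.** The energy-momentum tensor $T=T_{RR}$ is RG invariant and obeys $\bar DT=\partial_R\bar\chi_T$, where $\bar\chi_T$ contains the trace anomaly [5, 19]. The isometry currents form an RG-invariant multiplet

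$$
\bar DJ^a=0,\qquad D\bar J^a=0,\qquad \bar J^a-J^a=\partial_RM^a.\tag{8}
$$

Here $(J+\bar J)/2$ is the right component of the current. The moment map $M^a\propto\bar n\,t^an$ is the only adjoint operator of weight $(0,0)$.

**Correlators.** For an SU$(N)$-invariant product of operators, $\langle\cdots\rangle$ denotes the coefficient of the identity in its operator expansion. It is insensitive to the infrared, and it obeys the Ward identities and the Callan–Symanzik equation.

These facts have the following consequence, as in [15]. Let $O_1,\dots,O_k$ have $h_L=0$ and be annihilated by $\bar D$. Then $\partial_LO_1=\bar D(DO_1)$, and likewise for the others, so their correlator does not depend on the $\bar z_i$. Lorentz invariance makes it homogeneous in the $z_i$, of exactly the canonical degree. It therefore contains no logarithms of $\mu$. If the $O_i$ are RG invariant, the Callan–Symanzik equation reduces to

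$$
\beta\,\langle O_1(z_1)\cdots O_k(z_k)\rangle=0 .\tag{9}
$$

At $y=0$ we have $J=J_*+K$, where $J_*$ belongs to the reduced sector. We need two properties of $J_*$.

First, its level is $-1$ in units where $K$ has level $1$. Indeed, take a traceless generator $t=\mathrm{diag}(t_0,\dots,t_{N-1})$ and expand around $n=(1,0,\dots,0)$. At one loop the bosons contribute $-\sum_i(t_i-t_0)^2$ and the fermions $\xi$ contribute $Nt_0^2$. The sum is $-\mathrm{tr}\,t^2$, and Eq. (9) excludes corrections.

Second, the $J_*^a$ span all $\bar D$-closed operators of weight $(0,1)$ in the reduced sector. Classically such operators come from holomorphic one-forms, holomorphic functions multiplying $j$, and holomorphic vector fields. On CP$(N-1)$ this leaves $j$ and $J_*^a$. The chiral anomaly gives $\bar Dj\ne0$.

## 4 A second conserved current of spin two

### 4.1 Existence

We look for $C$-even singlets $\mathcal T$ of weight $(0,2)$ such that

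$$
\bar D\mathcal T=\partial_R\bar\chi\tag{10}
$$

for some singlet $\bar\chi$ of weight $(\frac12,1)$. Consider the sequence of spaces of singlets

$$
\{\text{weight }(0,2),\ C\text{-even}\}\ \xrightarrow{\ \bar D\ }\ \frac{\{\text{weight }(\frac12,2)\}}{\partial_R\{\text{weight }(\frac12,1)\}}\ \xrightarrow{\ \bar D\ }\ \{\text{weight }(1,2)\},\tag{11}
$$

with the $R$ charges dictated by $\bar D$. Appendix A shows that for $N\ge3$ the dimensions are $6$, $5$ and $1$, and that at $\kappa=y=0$ the two maps have ranks $4$ and $1$.

Higher orders in $\kappa$ and $y$ cannot lower these ranks. They cannot raise them either, because $\bar D^2=0$ and $4+1=5$. For $N=2$ the dimensions are $5,3,0$ and the first map is onto. In both cases Eq. (10) has exactly two independent solutions to all orders, and every solution at $y=0$ extends to $y\ne0$.

One solution is $T$. At $y=0$ the other is the Sugawara tensor $T_K$ of the currents $K^a$, which has $\bar\chi=0$. From now on $\mathcal T$ denotes an extension of $T_K$.

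Charge conjugation gives $D\mathcal T=\partial_R\chi$. Hence

$$
\partial_L\mathcal T=\partial_R\Theta,\qquad \Theta=D\bar\chi+\bar D\chi .\tag{12}
$$

The corresponding charge

$$
Q=\frac1{2\pi i}\oint(\mathcal T\,dz+\Theta\,d\bar z)
$$

acts on local operators and raises $h_R$ by one. No operator has the quantum numbers of $\bar D\bar\chi$, so $\bar D\bar\chi=0$. Thus $\bar D$ maps the integrand to the exact form $d\bar\chi$, and similarly for $D$. It follows that $Q$ commutes with $D$ and $\bar D$. It also commutes with $P=\partial_R$, the charge of $T$.

At $y=0$, the charge $Q$ differentiates the current-algebra factor of an operator, and $P-Q$ differentiates the reduced factor.

### 4.2 Normalization

The two currents could mix under the RG flow. To control this, define $m_k\in\mathcal R$ by

$$
\langle J^a(z)\,(Q^kJ^a)(0)\rangle=m_k\,\frac{(k+1)!}{z^k}\,\langle K^a(z)K^a(0)\rangle_{y=0}.
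$$

By Sec. 3 no logarithms appear. At $y=0$ we have $m_0=0$ and $m_1=m_2=1$. Under $Q\to cQ+c'P$,

$$
m_1\to c\,m_1+c'm_0,\qquad m_2\to c^2m_2+2cc'm_1+c'^2m_0 .
$$

The Jacobian at $(c,c')=(1,0)$ is $2(m_1^2-m_0m_2)$, which is invertible in $\mathcal R$. We can therefore choose the extension $\mathcal T$, order by order in $y$, so that

$$
m_1=m_2=1 .\tag{13}
$$

The RG derivative of a solution of Eq. (10) is again a solution, so $d\mathcal T/d\tau=\alpha\mathcal T+\alpha'T$. Since $J$ is RG invariant, differentiating Eq. (13) gives

$$
\alpha m_1+\alpha'm_0=0,\qquad \alpha m_2+\alpha'm_1=0 .
$$

Thus $\alpha=\alpha'=0$. The normalized current $\mathcal T$ and its charge $Q$ are RG invariant.

### 4.3 Action on the moment map

We need one result at first order in $y$. The Fierz identity writes $\bar\eta\eta$ as a combination of $M^aK^a$ and $j$. By Eq. (4), the first-order perturbation is therefore a nonzero multiple of $y\,[D,\bar D](M^bK^b)$, plus a term in the reduced sector that does not affect $K$.

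For any operator $X$,

$$
\bar D[D,\bar D]X=\partial_L\bar DX,\qquad D[D,\bar D]X=-\partial_LDX .
$$

In the supersymmetry Ward identities these total derivatives integrate to a contour around an insertion of $K^a$. The contour picks out the residue of $(M^bK^b)(z)K^a(0)$. Up to $O(y^2)$ this gives

$$
\bar DK^a=y\,\bar DA^a,\qquad DK^a=-y\,DA^a,\qquad A^a=\lambda f^{abc}M^bK^c+\lambda'\partial_RM^a,\tag{14}
$$

with $\lambda\neq0$.

The operator $QJ$ is annihilated by $\bar D$, and $Q\bar J$ by $D$. Both equal $\partial_RK$ at $y=0$. To first order, therefore,

$$
QJ=\partial_R(K-yA)+yW,\qquad Q\bar J=\partial_R(K+yA)+y\bar W,
$$

where $\bar DW=D\bar W=0$ in the theory at $y=0$. Write $QM=yS+O(y^2)$. Subtracting the two equations and using Eq. (8), we find

$$
\partial_RS=2\,\partial_RA+\bar W-W .\tag{15}
$$

Say that an operator has *type* $[p,q]$ if its reduced factor has weight $(0,p)$ and its current-algebra factor has weight $(0,q)$. The $[0,2]$ parts of $W$ and $\bar W$ have holomorphic and antiholomorphic functions on CP$(N-1)$ as coefficients, and these are constants.

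The $[0,2]$ part of Eq. (15) thus fixes the $[0,1]$ part of $S^a$ up to a constant multiple of $K^a$. That multiple vanishes, because $C$ sends the matrices $M$ and $K$ to $M^T$ and $-K^T$. We conclude that

$$
QM^a=y\left(2\lambda f^{abc}M^bK^c+\text{reduced-sector terms}\right)+O(y^2).\tag{16}
$$

## 5 An exact RG invariant

Define

$$
Z=Q(Q-P)J,\qquad \bar Z=Q(Q-P)\bar J .
$$

Both vanish at $y=0$. Their first-order terms $Z_1$ and $\bar Z_1$ are annihilated by $\bar D$ and $D$ respectively. By Eq. (8),

$$
\bar Z_1-Z_1=\partial_R(Q-P)S .
$$

According to Eq. (16), the $[1,2]$ part of the right-hand side is

$$
-2\lambda f^{abc}\,\partial_RM^b\,\partial_RK^c=-2\lambda f^{abc}(\bar J_*^b-J_*^b)\,\partial_RK^c .
$$

By Sec. 3, the $[1,2]$ part of $Z_1$ can contain only $J_*$, and that of $\bar Z_1$ only $\bar J_*$. These currents are linearly independent, so

$$
Z_1^a\big|_{[1,2]}=-2\lambda f^{abc}J_*^b\,\partial_RK^c .\tag{17}
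$$

Now consider

$$
\Phi=f^{abc}\left\langle\big((P-Q)J^a\big)(z_1)\ \big(QJ^b\big)(z_2)\ Z^c(0)\right\rangle .
$$

All three operators are RG invariant and annihilated by $\bar D$, so Eq. (9) applies. To first order,

$$
\Phi=y\,f^{abc}\left\langle\partial_RJ_*^a(z_1)\,\partial_RK^b(z_2)\,Z_1^c(0)\right\rangle+O(y^2).
$$

The correlator factorizes, and the $[p,q]$ part of $Z_1$ contributes a multiple of $z_1^{-2-p}z_2^{-2-q}$. Different types cannot cancel. The contribution of Eq. (17) is nonzero, since both currents have nonzero level.

Fixing generic $z_1$ and $z_2$, we obtain an element of $\mathcal R$ with

$$
\beta\,\Phi=0,\qquad \Phi|_{y=0}=0,\qquad \partial_y\Phi|_{y=0}\ne0 .\tag{18}
$$

## 6 A second flow on the space of couplings

The integral of $\Theta=D\bar\chi+\bar D\chi$ is a marginal deformation that preserves all symmetries of the model. The model has only two such couplings, so

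$$
\Theta=V^\kappa\,\partial_\kappa\mathcal L+V^y\,\partial_y\mathcal L
$$

up to total derivatives. This defines a vector field $V$ with coefficients in $\mathcal R$.

The map $\bar\chi\mapsto V$ is invertible. Indeed, at tree level the two operators of weight $(\frac12,1)$ in Appendix A generate the kinetic term of the bosonic multiplet and the $\bar\eta\eta$ term of Eq. (4). For the energy-momentum tensor, the trace anomaly says that the vector field is a nonzero constant times $\beta$.

Differentiating the Callan–Symanzik equation with respect to the couplings shows that the RG derivative of the insertion $V^i\partial_i\mathcal L$ is $[\beta,V]^i\partial_i\mathcal L$. Since $\mathcal T$ is RG invariant, so is $\Theta$. Hence

$$
[\beta,V]=0 .\tag{19}
$$

It remains to show that $V$ is not parallel to $\beta$. Suppose it is. The component $\beta^\kappa$ is invertible in $\mathcal R$, and $V$ vanishes at $y=0$. So for some $f=O(y)$ the operator $\mathcal T'=\mathcal T-fT$ has $\bar\chi=0$. It is then annihilated by $D$, $\bar D$ and $\partial_L$.

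The operators in the singular part of $\mathcal T'(z)\mathcal T'(0)$ are $C$-even singlets with the same property. There is no such operator of weight $(0,1)$. At weight $(0,2)$ there are only multiples of $\mathcal T'$, by Sec. 4.1. After a rescaling by $1+O(y)$, the modes $L_k$ of $\mathcal T'$ therefore form a Virasoro algebra. They commute with $D$ and $\bar D$, and $[L_1,\partial_R]=2L_0$.

The operator $L_1J$ is a $\bar D$-closed adjoint of weight $(0,0)$, so it vanishes. Likewise $L_1\bar J=0$, while $L_1M=0$ by weight. Applying $L_1$ to the last equation in (8) gives

$$
L_0M=0 .
$$

Consequently $O=L_{-1}M$ obeys $L_0O=O$ and $L_1O=0$. At first order in $y$, the condition $L_0O=O$ excludes reduced-sector terms. Equation (16) then gives

$$
O^a=2\lambda y\,f^{abc}M^bK^c+O(y^2).\tag{20}
$$

Consider the rational function

$$
G(w)=\langle\mathcal T'(w)M^a(z)O^a(0)\rangle .
$$

Its behavior at large $w$ follows from the operator expansion of $M^aO^a$. Only $C$-even singlets with $h_L=0$ contribute, each as $w^{-2-h_R}$. The identity gives zero and there is none with $h_R=1$. So $G=O(w^{-4})$, and the residues of $w^2G(w)$ sum to zero.

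There is no residue at $w=0$, since $L_1O=0$. The pole at $w=z$ is simple, since $L_0M=0$, and its residue is $z^2\langle O^a(z)O^a(0)\rangle$. This correlator must therefore vanish.

By Eq. (20), however, its $y^2$ term is a nonzero multiple of $\lambda^2\langle M^a(z)M^a(0)\rangle/z^2$, which is nonzero already at leading order in $\kappa$. The contradiction proves that

$$
V\wedge\beta\ne0 .\tag{21}
$$

## 7 Reduction of the β functions

The rest of the argument is algebraic. It uses only Eqs. (6), (7), (18), (19) and (21).

### 7.1 Changes of scheme

We allow the substitutions

$$
\kappa\to\kappa\Big[1+\sum_{k\ge1}\kappa^kp_k(x)\Big],\qquad y\to y\Big[1+\sum_{k\ge1}\kappa^kq_k(x)\Big],\tag{22}
$$

with polynomials $p_k,q_k$. If $y\to y(1+\epsilon)$, then $x\to x/[1+(1-x)\epsilon]$, so the change of $x$ also has polynomial coefficients. These substitutions form a group, act on $\mathcal R$, and preserve the form (6).

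At leading order,

$$
\frac{d}{d\tau}\left[\kappa^mp(x)\right]=\kappa^{m+1}\mathcal D_mp,\qquad
\mathcal D_m=x(x-1)\frac d{dx}-m=y\frac d{dy}-m .
$$

For a polynomial $f(x)$, let $f_{[m]}$ be the coefficient of $y^m$ in $f\big(1/(1+y)\big)$. Then for $m\ge1$,

$$
f=\mathcal D_mp\ \text{ for some polynomial }p\quad\Longleftrightarrow\quad f_{[m]}=0 .\tag{23}
$$

To see this, note that $\mathcal D_m1=-m$ and $\mathcal D_mx^l=l\,x^{l+1}-(l+m)x^l$. The image contains polynomials of degrees $0,2,3,\dots$, so its codimension is at most one. The functional $f_{[m]}$ vanishes on the image and does not vanish on $x$. This proves (23).

The image of $\mathcal D_0$ consists of the polynomials that vanish at $x=0$ and $x=1$.

### 7.2 The trajectories

Let $I=\kappa y$, which is invariant at one loop. Suppose that for some $k\geq1$

$$
\frac{d\ln I}{d\tau}=\kappa^{k+1}e(x)+O(\kappa^{k+2}).
$$

Take $\kappa$ and $I$ as coordinates. Substituting $y=I/\kappa$, we find along a trajectory

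$$
\frac{d\ln I}{d\kappa}=-\sum_{l\ge0}w_l(\kappa)I^l,\qquad w_l=\kappa^{k-1-l}\left(e_{[l]}+O(\kappa)\right).
$$

Thus $w_l$ is regular for $l<k$, while $w_k$ has at most a simple pole, with residue $e_{[k]}$.

Expand the invariant (18) as $\Phi=\sum_{l\ge1}\Phi_l(\kappa)I^l$, with $\Phi_1\ne0$. The equation $\beta\Phi=0$ reads

$$
\Phi_l'-l\,w_0\Phi_l=\sum_{i=1}^{l-1}i\,\Phi_i\,w_{l-i}.\tag{24}
$$

For $l=1$ it shows that $\Phi_1$ is regular and nonzero at $\kappa=0$.

A pole in $\Phi_l$ would produce a pole of order at least two on the left of Eq. (24). By induction, $\Phi_l$ is therefore regular for $l\le k+1$. For $l=k+1$ the right-hand side has residue $\Phi_1(0)\,e_{[k]}$, while the left-hand side is regular. Hence $e_{[k]}=0$.

By (23) we can solve $\mathcal D_kq=-e$. The substitution $y\to y(1+\kappa^kq)$ then removes the term $e$. Repeating this for $k=1,2,\dots$ gives a scheme in which $I$ is exactly invariant. These steps do not change $a_1$.

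### 7.3 The speed along the trajectories

In the coordinates $(\kappa,I)$ we now have $\beta=\mathcal B\,\partial_\kappa$, with $\mathcal B=-\kappa^2U$. The $I$ component of Eq. (19) says that $V^I$ depends only on $I$. It is nonzero by Eq. (21). The $\kappa$ component of Eq. (19) can be written as

$$
\partial_\kappa\left(\frac{V^\kappa}{\mathcal B}\right)=-V^I\,\partial_I\left(\frac1{\mathcal B}\right).
$$

The derivative of a Laurent series has no residue. Therefore

$$
\Pi(I)=\operatorname*{Res}_{\kappa=0}\frac1{\kappa^2U}\quad\text{does not depend on }I,\tag{25}
$$

where the residue is taken at each order in $I$.

We can still substitute $\kappa\to\kappa(1+\kappa^kp)$ at fixed $I$. This is of the form (22), and it changes $U$ by $-\kappa^k\mathcal D_{k-1}p+O(\kappa^{k+1})$. By Eq. (7), $a_1-x$ vanishes at $x=0$ and $x=1$. So the step $k=1$ can be used to set $a_1=x$.

Now suppose that for some $k\ge2$

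$$
\frac1U=1-\kappa x+\kappa^ks(x)+O(\kappa^{k+1}).
$$

Then

$$
\Pi(I)=-1+s_{[k-1]}I^{k-1}+O(I^k).
$$

Equation (25) forces $s_{[k-1]}=0$, and by (23) the term $s$ can be removed. By induction we reach a coupling $\hat\kappa$ for which $1/U=1-\hat\kappa x$ exactly. Since $\hat\kappa y$ is invariant,

$$
\frac{d\hat\kappa}{d\tau}=-\frac{\hat\kappa^2}{1-\hat\kappa x},\qquad
\frac{dx}{d\tau}=\frac{\hat\kappa\,x(x-1)}{1-\hat\kappa x}.\tag{26}
$$

Finally, keep $x$ fixed and define $\kappa$ by

$$
\frac1{\hat\kappa}=\frac1\kappa+x .\tag{27}
$$

Then $1/(1-\hat\kappa x)=1+\kappa x$, and Eq. (26) becomes

$$
\frac{dx}{d\tau}=\kappa\,x(x-1),\qquad\frac{d}{d\tau}\frac1\kappa=1+\kappa\,x(2-x).
$$

These are Eqs. (2) and (3), which completes the proof.

## 8 Running of the couplings

In terms of the original deformation parameter, the result is

$$
\beta_\gamma=\frac{N\gamma}{4\pi}\,(\gamma^2-g^2)\left(1+\frac{\gamma^2}{4\pi}\right).\tag{28}
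$$

For $\rho\neq1/2$ the flow is integrated by two invariants, as one checks by differentiation:

$$
u=\frac{\rho}{(1-2\rho)\,Ng^2}\left(1+\frac{\gamma^2}{4\pi}\right),\qquad
\Lambda^N=\mu^N\,|1-2\rho|^{1/2}\exp\left(-\frac{4\pi}{g^2}-\rho\right).\tag{29}
$$

In the 't Hooft limit $\gamma^2\sim1/N$, and $u$ reduces to the parameter of the large-$N$ solution [3, 20]. The trajectories can also be written as

$$
\rho=\frac{1}{2+\dfrac{1}{uN\hat g^2}},\qquad \frac1{\hat g^2}=\frac1{g^2}+\frac\rho{4\pi}.
$$

Thus the one-loop solution of [3] holds at every $N$ and to all orders, once $g$ is replaced by $\hat g$. The same combination $1/\hat g^2$ appears in the instanton action in [5].

For $0\le\rho\le1/2$ the theory is asymptotically free. The fixed point attracts the flow toward the infrared, with slope $\partial\beta_\rho/\partial\rho=Ng^2/4\pi$. As usual, perturbation theory applies only while the couplings remain small.

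The result can be tested by calculations in other schemes. In any scheme of the form (6), Sec. 7.2 requires the two-loop sum rule

$$
b_1'(1)=a_1'(1).\tag{30}
$$

In a scheme that agrees with Eqs. (2) and (3) through two loops, the three-loop terms must satisfy

$$
a_2'(1)=0,\qquad 2b_2'(1)+b_2''(1)=a_2''(1).\tag{31}
$$

Each higher order gives two more conditions.

Two published two-loop results differ from ours.

- As we read them, Eqs. (1.5), (3.6) and (5.11) of [5], with the unshifted fixed point, correspond to $a_1=x(2-x)$ and $b_1=x$. This pair violates Eq. (30).
- Reference [4] finds no two-loop term in $\beta_\gamma$ at $g=0$, whereas Eq. (28) has one.

Each mismatch is what one obtains by taking $\beta_g$ from one of the two schemes related by the finite shift (27), and $\beta_\rho$ from the other. We have not recomputed the graphs of [4, 5], and the proof does not use the terms in question. Appendix B supports Eq. (30) by an independent argument.

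## 9 Conclusions

The heterotic CP$(N-1)$ model has a second conserved spin-two current to all orders of perturbation theory. At $\rho=1/2$ it is the Sugawara tensor of the flavor currents. Away from this line, its charge produces an exact RG invariant, and its trace generates a flow that commutes with the RG flow. These two facts remove every scheme-independent higher-loop term and leave Eqs. (2) and (3).

The scheme is constructed order by order. We have not tied it to a particular regulator, and we make no claim about the convergence of the redefinition or about nonperturbative corrections. The extra current suggests that the model is integrable for all $\rho$, but that remains to be shown.

## Appendix A

Here we establish the dimensions and ranks used in Sec. 4.1. It is enough to work classically at $x=1$.

Let $\nabla$ be the U(1)-covariant version of $\partial_R$, and put

$$
v=\nabla n,\qquad \bar v=\nabla\bar n,\qquad \bar\psi=\bar D\bar n,\qquad \sigma=\bar\psi v,\qquad \omega=\bar\psi\xi .
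$$

The constraints and the equations of motion give

$$
\begin{gathered}
\bar Dn=\bar D\xi=\bar D\bar\xi=\bar D\bar\psi=0,\qquad \bar D\eta=\omega,\\
\bar Dv=-\sigma n,\qquad \bar D\nabla\xi=-\sigma\xi,\qquad \bar D\bar v=\nabla\bar\psi+\sigma\bar n=c\,j\bar\psi .
\end{gathered}\tag{A.1}
$$

The value of the constant $c$ will not matter.

The equations of motion eliminate all mixed left and right derivatives. SU$(N)$ singlets are then U$(N-1)$ invariants built from the tangent vectors $v,B$, the cotangent vectors $\bar v,\bar B,\bar\psi$, the scalars $\eta,\bar\eta$, and right derivatives of these fields other than $\bar\psi$. We list those with zero $\xi$ number, taking $N\ge3$ first.

**Low weights.** At weight $(0,1)$ there are $j$ and $\bar\eta\eta$, both $C$-odd. At weight $(\frac12,1)$, with one $\bar\psi$, there are $\sigma$ and $\bar\eta\omega$. With two $\bar\psi$'s there is nothing at weight $(1,1)$, and only $\sigma\bar\eta\omega$ at weight $(1,2)$.

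**Weight $(\frac12,2)$.** There are seven operators:

$$
\bar\psi\nabla v,\quad \bar\eta\,\bar\psi\nabla\xi,\quad \sigma j,\quad \sigma\bar\eta\eta,\quad(\bar\xi v)\omega,\quad(\partial_R\bar\eta)\omega,\quad j\bar\eta\omega .
$$

The total derivatives $\partial_R\sigma$ and $\partial_R(\bar\eta\omega)$ eliminate the first two, leaving five.

**Weight $(0,2)$.** There are nine operators: one without fermions, four fermion bilinears with a derivative, two bilinears with $v$ or $\bar v$, and two quartic in the fermions. Three combinations are $C$-odd, namely $\partial_Rj$, $\partial_R(\bar\eta\eta)$ and $\bar\eta(\bar v\xi)+(\bar\xi v)\eta$. The six even ones are listed below with their images under Eq. (A.1), both modulo total derivatives.

| Operator | Image under $\bar D$ |
|---|---|
| $\bar vv$ | $c\,\sigma j$ |
| $\bar\xi\nabla\xi$ | $-\sigma j$ |
| $\bar\eta\,\partial_R\eta$ | $(\partial_R\bar\eta)\omega$ |
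| $\bar\eta(\bar v\xi)-(\bar\xi v)\eta$ | $\sigma\bar\eta\eta+(\bar\xi v)\omega-c\,j\bar\eta\omega$ |
| $j\,\bar\eta\eta$ | $-j\bar\eta\omega$ |
| $j^2$ | $0$ |

The images span a space of dimension four. Moreover $\bar D(\sigma\bar\eta\eta)=\sigma\bar\eta\omega\ne0$, so the second map in (11) has rank one.

For $N=2$ the tangent space is one-dimensional. This imposes

$$
j^2=2j\bar\eta\eta,\qquad j\bar\eta\omega=0,\qquad(\bar\xi v)\omega=\sigma(\bar\eta\eta-j),\qquad\sigma\bar\eta\omega=0 .
$$

The dimensions become $5,3,0$, and the table shows that the first map has rank three.

## Appendix B

This appendix checks Eq. (30) using the structure of two-loop counterterms for a general bundle. It is not part of the proof.

Use a minimal, gauge-covariant scheme, and let $h$ be the bundle metric. At one loop $h^{-1}dh/d\tau$ is proportional to $G^{i\bar j}F_{i\bar j}$. By Eq. (5), the eigenvalues of this matrix on $\eta$ and on $B$ differ by a multiple of $g^2N(x-1)$. This gives the one-loop form of $\beta_\rho$.

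At two loops the possible structures are $FF$, $\nabla\nabla F$ and $R^{i\bar j}F_{i\bar j}$. Torsion terms are absent, since CP$(N-1)$ has no invariant three-form.

- Relabeling $\xi\leftrightarrow\bar\xi$ sends $h\to(h^T)^{-1}$ and $F\to-F^T$. This excludes the terms quadratic in $F$.
- The term $\nabla\nabla F$ would be present on a flat target at linear order in $F$. There only tadpole graphs contribute, and they give no two-loop term in the β function.
- The Ricci term is an $x$-independent multiple of the one-loop term.

Hence $b_1$ is a constant.

The two-loop term in the running of the target metric is proportional to $\mathrm{tr}\,F_{i\bar k}F_{k\bar j}$ minus the same expression for the tangent bundle [21]. By Eq. (5) this difference is

$$
\left[(N-1)+2(1-x)+(N-1)(1-x)^2+x^2-2N\right]\delta_{ij}=-N\,x(2-x)\,\delta_{ij}.
$$

So $a_1\propto x(2-x)$, in agreement with the two-loop $\beta_g$ of [5]. Both sides of Eq. (30) vanish, and the sum rule holds.
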